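# Polynomial Fillings and Rapid Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that polynomial isoperimetric inequalities force a weak form of rapid decay. Let $G$ be a group of rational cohomological dimension at most $n$ with polynomial fillings, for example an automatic group of that dimension, and let $p=2n/(2n-1)$. We prove that $\|\xi*f\|_2\le P(r)\|\xi\|_2\|f\|_p$ for functions supported in the ball of radius $r$, where $P$ is a polynomial. For quadric groups one may take $n=2$. If $G$ also has finite Assouad–Nagata dimension, or acts geometrically on a space with conical geodesics, then $\xi$ may be arbitrary. In that case every finitely generated amenable subgroup of $G$ is virtually nilpotent.

---

Small cancellation complexes, CAT(0) cube complexes, systolic complexes [JŚ], Hoda's quadric complexes [H] and Helly graphs [CCGHO] are defined by different local conditions. The groups acting geometrically on them share two global features. They act properly on contractible complexes of finite dimension, and they satisfy polynomial isoperimetric inequalities in every dimension. It is natural to ask how much of the theory of nonpositive curvature follows from these two features alone.

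This paper takes up that question for the *rapid decay property*. A group has this property if convolution by a function $f$ supported in the ball of radius $r$ has operator norm at most $P(r)\|f\|_2$, for a fixed polynomial $P$. Rapid decay holds for hyperbolic groups [dlH, J], for cocompact lattices in $\tilde A_2$ buildings [RRS] and for CAT(0) cubical groups [CR]. Whether all CAT(0) groups or all automatic groups have it is a long-standing problem; see [Ch] for a survey. A subexponential version was recently applied to the Baum–Connes conjecture for cocompact lattices of higher rank [MTY].

Sapir [S] observed that many proofs of rapid decay rest on a *centroid property*, which assigns to each triangle a point that is nearly determined by each of its sides. We replace triangles by simplices of higher dimension. Sperner's argument then supplies centroids without any curvature condition, and an entropy computation turns them into a convolution inequality.

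We prove two theorems. In both, $n\ge1$ and
$$p=\frac{2n}{2n-1}.$$

**Theorem A** (Theorem 2.2 and Corollary 2.3). *Let $G$ be a finitely generated group with $\operatorname{cd}_{\mathbb Q}G\le n$ that has polynomial fillings through dimension $n$. Then there is a polynomial $P$ such that*
$$\|\xi*f\|_2\le P(r)\,\|\xi\|_2\,\|f\|_p$$
*whenever $\xi$ and $f$ are supported in the ball of radius $r$. The same holds with $n=2$ for every quadric group.*

Polynomial fillings are defined in Section 1.2. Automatic groups and semihyperbolic groups have them in every dimension. Finitely presented groups with polynomial Dehn function have them through dimension $2$.

**Theorem B** (Theorem 3.4 and Corollary 3.5). *Let $G$ be a finitely generated group with $\operatorname{cd}_{\mathbb Q}G\le n$. Suppose that either*

1. *$G$ has polynomial fillings through dimension $n$ and finite Assouad–Nagata dimension, or*
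2. *$G$ acts geometrically on a space with conical geodesics.*

*Then there is a polynomial $P$ such that convolution by any $f$ supported in the ball of radius $r$ has operator norm at most $P(r)\|f\|_p$. Every finitely generated amenable subgroup of $G$ is virtually nilpotent.*

These results fall short of the rapid decay problem in two ways. The exponent $p$ is smaller than $2$ when $n>1$. Also, for a general automatic group of finite dimension we do not know how to remove the restriction on the support of $\xi$.

Several of our tools are known. Filling cycles along a combing goes back to Epstein and Thurston [E+, Chapter 10]. The labelling argument of Section 1 is the usual proof of the Knaster–Kuratowski–Mazurkiewicz lemma. The passage from entropy to norms is the duality used by Carlen and Cordero-Erausquin [CC]. Section 3 concerns a quantitative form of the operator norm localization of Chen, Tessera, Wang and Yu [CTWY].

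### Structure of the Text

The remainder of this introduction fixes terminology. Section 1 defines the $n$-centroid property and establishes it for quadric groups and for groups with polynomial fillings. Section 2 derives the convolution inequality from it. Section 3 localizes operator norms and proves Theorem B.

### Basic Definitions

Let $G$ be a group with a finite generating set. We write $|g|$ for word length, $d(g,h)=|g^{-1}h|$ for the word metric and $B_r$ for the ball of radius $r$ about $1$. Convolution is given by
$$(\xi*f)(y)=\sum_x\xi(x)f(x^{-1}y),$$
and $\|f\|_*$ is the norm of the operator $\xi\mapsto\xi*f$ on $\ell^2(G)$. This operator commutes with left translations.

A *$j$-simplex* of $G$ is a tuple $\sigma\in G^{j+1}$. Its *diameter* is the diameter of its set of entries. Its *faces* are its nonempty subtuples, including $\sigma$ itself, and $\sigma^i$ is the face that omits the entry with index $i$. Let $C_j$ be the free abelian group on the $j$-simplices, and put $\partial\sigma=\sum_i(-1)^i\sigma^i$. With the augmentation that sums coefficients in $C_0$, the complex $C_*$ is a free $\mathbb ZG$-resolution of $\mathbb Z$. A $0$-chain counts as a *cycle* if its augmentation is zero.

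We write $\operatorname{cd}_{\mathbb Q}G\le n$ if $\mathbb Q$ has a projective $\mathbb QG$-resolution of length at most $n$. This holds if $G$ acts cellularly with finite stabilizers on a contractible complex of dimension $n$.

The group $G$ has *finite Assouad–Nagata dimension* if there are $m$ and $C$ with the following property. For each $r\ge1$ there is a partition of $G$ into sets of diameter at most $Cr$, coloured with $m+1$ colours, such that distinct sets of the same colour are more than $r$ apart.

A metric space $M$ has *conical geodesics* if one can choose, for all $o,y\in M$, a constant speed geodesic $\gamma_{oy}\colon[0,1]\to M$ from $o$ to $y$ so that
$$d(\gamma_{oy}(t),\gamma_{oy'}(t))\le t\,d(y,y').$$
No equivariance is required. CAT(0) spaces, Busemann spaces and injective metric spaces [L] are examples. An isometric action on $M$ is *geometric* if it is cobounded and metrically proper.

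### Conventions Followed in the Text

Groups are finitely generated, although their subgroups need not be. Polynomials have nonnegative coefficients and constant term at least $1$. Radii of supports are positive integers. Logarithms are natural.

## 1. Centroids

We begin with the property on which the paper rests. Section 1.1 proves it for quadric groups by means of disc diagrams. Sections 1.2 and 1.3 give the general homological argument.

**Definition 1.1.** A group $G$ has the *$n$-centroid property* if there are a polynomial $V$ and finite sets $K(\sigma)\subset G$, one for each $n$-simplex $\sigma$, satisfying the following conditions.

1. $K(g\sigma)=gK(\sigma)$ for all $g\in G$.
2. $|K(\sigma)|\le V(\operatorname{diam}\sigma)$.
3. For every $(n+1)$-simplex $\tau$, the sets $K(\tau^0),\dots,K(\tau^{n+1})$ have a common element.

For $n=1$ this is a version of Sapir's centroid property. In a free group one may take $K(g,h)$ to be the geodesic from $g$ to $h$.

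### 1.1. Quadric Groups

A *quadric complex* is a simply connected locally quadric square complex, and a *quadric group* is a group acting properly and cocompactly on one [H]. We need only the following results of [H].

- **(Q1)** Full subcomplexes and covers of locally quadric complexes are locally quadric.
- **(Q2)** A closed path of length $\ell$ in a quadric complex bounds a disc diagram with at most $\ell^2$ squares.
- **(Q3)** In the $1$-skeleton of a locally finite quadric complex, each ball $B_r(u)$ is isometrically embedded. If $x$ is at distance $r\ge2$ from $u$, then some vertex at distance $r-2$ from $u$ is adjacent to every neighbour of $x$ in $B_r(u)$.

For a quadric complex $X$, let $R(X)$ be the simplicial complex whose simplices are the sets of vertices of $X$ of diameter at most $2$.

**Lemma 1.2.** *If $X$ is a locally finite quadric complex, then $R(X)$ is contractible.*

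*Proof.* Fix a vertex $u$ and let $R_r$ be the full subcomplex of $R(X)$ on $B_r(u)$. Then $R_1$ is a simplex.

Let $x$ be at distance $r\ge2$ from $u$ and let $w$ be the vertex given by (Q3). Suppose $y\in B_r(u)$ and $d(x,y)\le2$. Since the ball is isometrically embedded, $y$ is equal or adjacent to a neighbour of $x$ in the ball. Hence $d(w,y)\le2$. So the link of $x$ is a cone with apex $w$ in every full subcomplex of $R_r$ containing $x$ and $R_{r-1}$.

Removing the vertices at distance $r$ one at a time shows that $R_r$ deformation retracts to $R_{r-1}$. Thus every $R_r$ is contractible, and so is their union. ∎

**Proposition 1.3.** *Quadric groups have the $2$-centroid property.*

*Proof.* Let $G$ act properly and cocompactly on a quadric complex $X$. Fix a vertex $v$, and choose $m$ so that every vertex is within $m$ of $Gv$.

Since $G$ acts freely on its simplices, the following choices can be made equivariantly. For each $(g,h)$, choose a geodesic edge path $c(g,h)$ from $gv$ to $hv$. For each $\sigma=(g_0,g_1,g_2)$, choose a disc diagram as in (Q2) with boundary $c(g_0,g_1)c(g_1,g_2)c(g_0,g_2)^{-1}$, and let $D(\sigma)$ be its image in $X$. Let $K(\sigma)$ be the set of $g$ such that $gv$ is within $m+2$ of a vertex of $D(\sigma)$. Conditions (1) and (2) of Definition 1.1 hold, with $V$ quadratic.

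Suppose that (3) fails for a $3$-simplex $\tau$. Then every vertex $x$ of $X$ can be given a label $\lambda(x)\in\{0,1,2,3\}$ such that $x$ is at distance greater than $2$ from every vertex of $D(\tau^{\lambda(x)})$.

Let $W$ be the full subcomplex spanned by the vertices of the four $D(\tau^i)$, and let $\Delta$ be the simplex on $\{0,1,2,3\}$. The four diagrams give a map $\partial\Delta\to W$ sending the facet opposite $i$ into $D(\tau^i)$. It lifts to the universal cover $\widetilde W$, which is quadric by (Q1). There is also a map $\widetilde W\to R(\widetilde W)$ sending each cell into the simplex spanned by its vertices.

Pull the labels back to $\widetilde W$. A simplex of $R(\widetilde W)$ projects to a set of diameter at most $2$ that meets some $D(\tau^i)$, so it lacks the label $i$. The labels therefore define a simplicial map $R(\widetilde W)\to\partial\Delta$. The composite
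$$\partial\Delta\to\widetilde W\to R(\widetilde W)\to\partial\Delta$$
sends each facet into itself, so it is homotopic to the identity. This contradicts Lemma 1.2. ∎

### 1.2. Polynomial Fillings

**Definition 1.4.** A group $G$ has *polynomial fillings through dimension $n$* if there are a constant $\rho$, a polynomial $N$ and an equivariant augmentation-preserving chain map $\varphi\colon C_j\to C_j$, defined for $0\le j\le n$, with the following property. For every simplex $\sigma$ of dimension at most $n$, the chain $\varphi(\sigma)$ involves at most $N(\operatorname{diam}\sigma)$ simplices, each of diameter at most $\rho$.

This follows from the usual homological isoperimetric inequalities.

**Lemma 1.5.** *Let $G$ act freely, cellularly and cocompactly on a CW-complex $Y$ with $\widetilde H_j(Y;\mathbb Z)=0$ for $j<n$. Suppose there is a polynomial $F$ such that, for $1\le j<n$, every cellular $j$-cycle of $\ell^1$-norm $k$ bounds a chain of $\ell^1$-norm at most $F(k)$. Then $G$ has polynomial fillings through dimension $n$.*

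*Proof.* We define an equivariant chain map $\alpha\colon C_j\to C_j(Y)$ for $j\le n$, making choices on orbit representatives. Send $(g)$ to $gy$, for a fixed vertex $y$, and send $(g,h)$ to a shortest edge path from $gy$ to $hy$. In higher dimensions let $\alpha(\sigma)$ be a filling of $\alpha(\partial\sigma)$ of least norm. By induction, the norm of $\alpha(\sigma)$ is bounded by a polynomial in $\operatorname{diam}\sigma$.

Since $C_*(Y)$ is free and $C_*$ is a resolution, there is an equivariant augmentation-preserving chain map $\beta\colon C_*(Y)\to C_*$. There are finitely many orbits of cells, so $\varphi=\beta\alpha$ satisfies Definition 1.4. ∎

In particular, a finitely presented group with polynomial Dehn function has polynomial fillings through dimension $2$.

A *polynomial combing* of $G$ is a sequence of maps $s_t\colon G\to G$, for $t=0,1,2,\dots$, for which there are a constant $C$ and a polynomial $T$ such that

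- $s_0(g)=1$, and $s_t(g)=g$ for $t\ge T(|g|)$;
- $d(s_t(g),s_{t+1}(g))\le C$ and $d(s_t(g),s_t(h))\le C\,d(g,h)$.

**Lemma 1.6.** *A group with a polynomial combing has polynomial fillings in every dimension.*

*Proof.* We construct $\varphi$ by induction on dimension. We also require that all entries of the simplices in $\varphi(\sigma)$ lie within polynomial distance of the first entry of $\sigma$. In dimension $0$ take the identity.

Let $\sigma=(1,g_1,\dots,g_j)$ and $c=\varphi(\partial\sigma)$. This cycle involves at most $k$ simplices of diameter at most $\rho$, with entries in $B_r$, where $k$ and $r$ are polynomial in $\operatorname{diam}\sigma$. The prism operators
$$h_t(x_0,\dots,x_l)=\sum_{i=0}^l(-1)^i(s_tx_0,\dots,s_tx_i,s_{t+1}x_i,\dots,s_{t+1}x_l)$$
satisfy $\partial h_tc=s_{t+1}c-s_tc$. Hence $\sum_{t<T(r)}h_tc$ has boundary $c-s_0c$. The cycle $s_0c$ is a multiple of $(1,\dots,1)$, so it bounds a multiple of the $j$-simplex $(1,\dots,1)$. Let $\varphi(\sigma)$ be the sum of these two fillings, and extend equivariantly.

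This chain involves at most $jk\lceil T(r)\rceil+1$ simplices. Each has diameter at most $C(\rho+1)$ and has entries of length at most $C\lceil T(r)\rceil$. ∎

**Example 1.7.** Automatic groups [E+] and semihyperbolic groups [BH, III.Γ.4] have combings of linear length.

So does any group acting geometrically on a space with conical geodesics. To see this, traverse $\gamma_{oy}$ at unit speed and stop at $y$. Suppose $d(o,y)\le d(o,y')$. When the first path is at $\gamma_{oy}(t)$, the second is within $t(d(o,y')-d(o,y))$ of $\gamma_{oy'}(t)$. So the two paths stay within $2d(y,y')$ of each other. The Švarc–Milnor lemma transfers these paths to the group.

### 1.3. Centroids from Fillings

**Proposition 1.8.** *If $\operatorname{cd}_{\mathbb Q}G\le n$ and $G$ has polynomial fillings through dimension $n$, then $G$ has the $n$-centroid property.*

*Proof.* We use rational coefficients. Comparing $C_*$ with a projective resolution of length at most $n$ gives chain maps in both directions. Their composite $\psi\colon C_*\to C_*$ is equivariant, preserves the augmentation and vanishes on $C_{n+1}$. Every $n$-cycle is a boundary, so $\psi$ kills all $n$-cycles. Put $\theta=\psi\varphi$, with $\varphi$ as in Definition 1.4. Then
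$$\theta(\partial\tau)=0\quad\text{for every $(n+1)$-simplex }\tau.\tag{1}$$

Let $K(\sigma)$ be the set of entries of the simplices occurring in $\theta(\sigma')$, as $\sigma'$ ranges over the faces of $\sigma$. This assignment is equivariant. There are finitely many orbits of simplices of dimension at most $n$ and diameter at most $\rho$, so $\psi$ sends each such simplex to a chain with boundedly many terms. Hence $|K(\sigma)|$ is bounded by a polynomial in $\operatorname{diam}\sigma$.

Suppose that $\bigcap_iK(\tau^i)$ is empty. Choose $\lambda\colon G\to\{0,\dots,n+1\}$ with $g\notin K(\tau^{\lambda(g)})$ for all $g$. Then $\lambda$ induces an augmentation-preserving chain map from $C_*$ to the oriented chain complex of the simplex $\Delta$ on $\{0,\dots,n+1\}$. A tuple with a repeated label is sent to zero.

For a nonempty proper subset $J$ of the indices, let $\tau_J$ and $[J]$ be the corresponding faces of $\tau$ and $\Delta$. If $i\notin J$ then $\tau_J$ is a face of $\tau^i$, so no entry of $\theta(\tau_J)$ has label $i$. It follows that $\lambda\theta(\tau_J)=a_J[J]$ for some rational $a_J$. The augmentation gives $a_J=1$ when $|J|=1$. Taking boundaries and inducting on $|J|$ gives $a_J=1$ for every $J$. Therefore
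$$\lambda\theta(\partial\tau)=\partial[0,\dots,n+1]\ne0,$$
which contradicts (1). ∎

## 2. The Convolution Inequality

We first express the centroid property as an inequality between entropies. We then dualize it.

### 2.1. Entropy

For discrete random variables, $H(\cdot)$ and $H(\cdot\mid\cdot)$ denote Shannon entropy and conditional entropy, and $I(\cdot\,;\cdot)$ denotes mutual information. We use their standard properties [CT].

The next lemma says that a random step $S$ from $X$ to $Y$ cannot have large entropy and be nearly independent of both its endpoints.

**Lemma 2.1.** *Let $G$ have the $n$-centroid property with polynomial $V$. Let $X$ and $Y$ be random elements of $B_r$ with any joint distribution, and put $S=X^{-1}Y$. Then*
$$H(S)\le n\,I(S;X)+n\,I(S;Y)+(n+2)\log V(2r).$$

*Proof.* Put $v=\log V(2r)$. Let $X_1,\dots,X_n$ be conditionally independent given $S$, with each pair $(S,X_i)$ distributed as $(S,X)$. Put $Y_i=X_iS$. We write $\mathbf X$ and $\mathbf Y$ for these tuples and $\mathbf X_{\ne i}$ for $\mathbf X$ without $X_i$. The simplex
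$$\tau=(1,S,X_1^{-1},\dots,X_n^{-1})$$
has diameter at most $2r$, because $d(X_i^{-1},1)=|X_i|$ and $d(X_i^{-1},S)=|Y_i|$. Choose $Z\in\bigcap_iK(\tau^i)$ as a function of $\tau$, and put $Z'=S^{-1}Z$.

Omitting $S$ from $\tau$ gives $Z\in K(1,X_1^{-1},\dots,X_n^{-1})$. Omitting $1$ and translating by $S^{-1}$ gives $Z'\in K(1,Y_1^{-1},\dots,Y_n^{-1})$. Together with the remaining faces, this yields
$$H(Z\mid\mathbf X)\le v,\qquad H(Z'\mid\mathbf Y)\le v,\qquad H(Z\mid S,\mathbf X_{\ne i})\le v.\tag{2}$$

We claim that $S$ alone nearly determines $Z$. Put $h=H(Z\mid S)=H(Z'\mid S)$. Since $Z$ is a function of $(S,\mathbf X)$, the chain rule gives
$$h=I(Z;\mathbf X\mid S)=\sum_i\bigl(H(X_i\mid S,\mathbf X_{<i})-H(X_i\mid Z,S,\mathbf X_{<i})\bigr).$$
Replace $\mathbf X_{<i}$ by $\mathbf X_{\ne i}$ in each summand. The first entropy is unchanged, by conditional independence, and the second does not increase. Hence
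$$h\le\sum_iI(Z;X_i\mid S,\mathbf X_{\ne i})\le nv.\tag{3}$$

Conditional independence also gives
$$I(S;\mathbf X)=H(\mathbf X)-\sum_iH(X_i\mid S)\le n\,I(S;X).$$
So, by (2),
$$H(Z)=H(Z\mid\mathbf X)+I(Z;\mathbf X)\le v+I(S;\mathbf X)+h\le v+n\,I(S;X)+h.$$
In the same way, $H(Z')\le v+n\,I(S;Y)+h$. The pairs $(S,Z)$ and $(Z,Z')$ determine each other, so
$$H(S)+h=H(Z,Z')\le2v+n\,I(S;X)+n\,I(S;Y)+2h.$$
The lemma now follows from (3). ∎

### 2.2. From Entropy to Norms

**Theorem 2.2.** *Let $G$ have the $n$-centroid property with polynomial $V$, and let $p=2n/(2n-1)$. If $\xi$ and $f$ are supported in $B_r$, then*
$$\|\xi*f\|_2\le V(4r)^{(n+2)/(2n)}\,\|\xi\|_2\,\|f\|_p.$$

*Proof.* We may assume that $\xi,f\ge0$ and $\|\xi\|_2=\|f\|_p=1$. It suffices to bound
$$A=\sum_{x,y}\xi(x)f(x^{-1}y)\eta(y)$$
for $\eta\ge0$ supported in $B_{2r}$ with $\|\eta\|_2=1$. Assume $A>0$. Let $(X,Y)$ take the value $(x,y)$ with probability $\xi(x)f(x^{-1}y)\eta(y)/A$, and put $S=X^{-1}Y$. By the definition of entropy,
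$$\log A=H(X,Y)+\mathbb E\log\xi(X)+\mathbb E\log f(S)+\mathbb E\log\eta(Y).$$

If $u\ge0$ and $\|u\|_q=1$, then Jensen's inequality gives $\mathbb E\log u(U)\le-H(U)/q$ for every finitely valued random variable $U$. Therefore
$$\log A\le H(X,Y)-\tfrac12H(X)-\tfrac12H(Y)-\tfrac1pH(S).$$
Now $H(X,Y)-H(X)=H(S)-I(S;X)$, and likewise for $Y$. Since $1-1/p=1/(2n)$, we obtain
$$\log A\le\frac1{2n}\bigl(H(S)-n\,I(S;X)-n\,I(S;Y)\bigr).$$
Apply Lemma 2.1 with radius $2r$. ∎

**Corollary 2.3.** *Theorem A holds.*

*Proof.* Combine Theorem 2.2 with Propositions 1.3 and 1.8. ∎

### 2.3. Products of Finite Sets

**Corollary 2.4.** *Let $G$ have the $n$-centroid property. Then there is a polynomial $P$ such that all nonempty $A,S\subset B_r$ satisfy*
$$|AS|\ge\frac{|A|\,|S|^{1/n}}{P(r)}.$$

*Proof.* The function $1_A*1_S$ has support $AS$ and sum $|A||S|$. By the Cauchy–Schwarz inequality and Theorem 2.2,
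$$|A|^2|S|^2\le|AS|\;V(4r)^{(n+2)/n}\,|A|\,|S|^{2/p}.$$
Finally, $2-2/p=1/n$. ∎

**Example 2.5.** Suppose $g$ has infinite order and $|g^k|=O(\log k)$. The sets $A=S=\{1,g,\dots,g^{k-1}\}$ violate Corollary 2.4 for large $k$. So a group with $\operatorname{cd}_{\mathbb Q}\le n$ containing such an element cannot have polynomial fillings through dimension $n$. This recovers the theorem of Epstein and Thurston that $\mathrm{SL}_m(\mathbb Z)$ is not automatic for $m\ge3$ [E+].

## 3. Localization

Theorem 2.2 restricts the support of $\xi$. To bound operator norms we must show that they are nearly attained on balls of polynomial radius.

**Definition 3.1.** A group $G$ has *polynomial localization* if there is a polynomial $Q$ with the following property. For every $f\ge0$ supported in $B_r$ there is a nonzero $\xi$, supported in $B_{Q(r)}$, such that
$$\|f\|_*\,\|\xi\|_2\le Q(r)\,\|\xi*f\|_2.$$

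By translation invariance, it is enough that the support of $\xi$ have diameter at most $Q(r)$.

### 3.1. Assouad–Nagata Dimension

The following is the standard argument from [CTWY].

**Proposition 3.2.** *Groups of finite Assouad–Nagata dimension have polynomial localization.*

*Proof.* Partition $G$ into sets of diameter at most $2Cr$, with $m+1$ colours, so that distinct sets of one colour are more than $2r$ apart. Let $\mu$ be the maximum of $\|\xi*f\|_2$ over unit vectors supported in $B_{2Cr}$.

Write an arbitrary $\xi\in\ell^2(G)$ as $\xi_0+\dots+\xi_m$ according to colour. The restrictions of $\xi_i$ to distinct sets have disjointly supported convolutions with $f$. Hence $\|\xi_i*f\|_2\le\mu\|\xi_i\|_2$, and so $\|f\|_*\le\mu\sqrt{m+1}$. ∎

### 3.2. Conical Geodesics

Here no suitable cover is given. We instead choose a test vector that nearly maximizes the quadratic form of $f$ after a penalty for entropy. Contracting along geodesics shows that such a vector is concentrated in a small ball.

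**Proposition 3.3.** *A group acting geometrically on a space with conical geodesics has polynomial localization, with $Q$ quadratic.*

*Proof.* Let $M$ be the space and fix $v\in M$. The orbit map is a quasi-isometry, so there is $L\ge1$ such that

- $d(xv,yv)\le L\,d(x,y)$ for all $x,y\in G$;
- every point of $M$ is within $L$ of $Gv$;
- a ball of radius $s$ in $M$ contains $gv$ for at most $e^{L(s+1)}$ elements $g$.

For $y\in M$, let $\psi(y)\in\ell^2(G)$ be the unit vector proportional to $(e^{-L\,d(jv,y)})_{j\in G}$. The last two conditions give a constant $D$ such that
$$\sum_{d(jv,y)\le D}\psi_j(y)^2\ge\tfrac9{10}\quad\text{for all }y\in M.\tag{4}$$
Each function $\log\psi_j$ is $2L$-Lipschitz. Hence
$$\|\psi(y)-\psi(y')\|_2\le4L\,d(y,y')\quad\text{whenever }2L\,d(y,y')\le1.\tag{5}$$

Let $f\ge0$ be nonzero and supported in $B_r$. Suppose first that $f$ is symmetric, and normalize so that $\|f\|_*=1$. A *test vector* is a nonnegative finitely supported unit vector in $\ell^2(G)$. For a test vector $\xi$, let $H(\xi^2)$ be the entropy of the distribution $\xi^2$, and put
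$$F_\varepsilon(\xi)=\langle\xi*f,\xi\rangle-\varepsilon H(\xi^2),\qquad\Lambda(\varepsilon)=\sup_\xi F_\varepsilon(\xi).$$
Then $\Lambda(\varepsilon)\to1$ as $\varepsilon\to0$.

*Step 1: splitting a test vector.* Let $\chi$ assign to each $x\in G$ a unit vector $(\chi_j(x))_j$ with countably many nonnegative coordinates. Suppose that $\|\chi(x)-\chi(y)\|_2^2\le\delta$ whenever $d(x,y)\le r$. Put $q_j=\|\chi_j\xi\|_2^2$, and put $\xi_j=\chi_j\xi/\sqrt{q_j}$ when $q_j>0$. Let $(X,J)$ take the value $(x,j)$ with probability $\xi(x)^2\chi_j(x)^2$. Then
$$\sum_jq_j\langle\xi_j*f,\xi_j\rangle=\sum_{x,y}\xi(x)f(x^{-1}y)\xi(y)\langle\chi(x),\chi(y)\rangle\ge\langle\xi*f,\xi\rangle-\delta.$$
Also $\sum_jq_jH(\xi_j^2)=H(X\mid J)$. Therefore
$$\sum_jq_jF_\varepsilon(\xi_j)\ge F_\varepsilon(\xi)-\delta+\varepsilon I(X;J).\tag{6}$$

*Step 2: concentration.* Let $0<\varepsilon\le1$, and put
$$\delta=10^{-4}\varepsilon,\qquad t=\frac{\sqrt\delta}{4L^2r}.$$
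Choose $\xi$ with $F_\varepsilon(\xi)\ge\Lambda(\varepsilon)-\delta$, and let $X$ have distribution $\xi^2$. Choose $o\in M$ minimizing $\mathbb E\,d(o,Xv)$ up to an error of $1$, and put $c(x)=\gamma_{o,xv}(t)$.

If $d(x,y)\le r$ then $d(c(x),c(y))\le tLr$. By (5), Step 1 applies to $\chi=\psi\circ c$. The left side of (6) is at most $\Lambda(\varepsilon)$, so $I(X;J)\le2\cdot10^{-4}$. By Pinsker's inequality, the total variation distance between the law of $J$ and its conditional law given $X$ has expectation at most $10^{-2}$.

Call a point $x$ of the support of $\xi$ *good* if this distance is at most $1/10$ when $X=x$. Then $X$ is good with probability at least $9/10$. If $x$ is good, then (4) shows that $Jv$ is within $D$ of $c(x)$ with unconditional probability at least $8/10$. Hence $d(c(x),c(x'))\le2D$ for all good $x$ and $x'$.

Fix a good $x_0$, and put $o'=c(x_0)$ and $s=d(o,o')$. For good $x$, the point $c(x)$ lies on a geodesic from $o$ to $xv$ and is within $2D$ of $o'$. So
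$$d(o',xv)\le d(o,xv)-s+4D.$$
For every $x$ we have $d(o',xv)\le d(o,xv)+s$. If $s\ge4D$, the choice of $o$ therefore gives
$$-1\le\tfrac9{10}(4D-s)+\tfrac1{10}s.$$
In any case $s\le5D+2$. Consequently $t\,d(o,xv)=d(o,c(x))\le7D+2$ for all good $x$.

*Step 3: truncation.* Put
$$u(x)=\min\bigl\{\pi/2,\ \max\{0,\ t\,d(o,xv)-7D-2\}\bigr\}.$$
Step 1 applies to $\chi=(\cos u,\sin u)$ with the same $\delta$. Here $q_1\ge9/10$, because $u$ vanishes at good points. By (6),
$$\sum_jq_j\bigl(\Lambda(\varepsilon)-F_\varepsilon(\xi_j)\bigr)\le2\delta.$$
Each summand is nonnegative, so
$$F_\varepsilon(\xi_1)\ge\Lambda(\varepsilon)-3\delta.\tag{7}$$
The vector $\xi_1$ is supported where $d(o,xv)\le(7D+4)/t$. Thus both $H(\xi_1^2)$ and the diameter of the support of $\xi_1$ are at most $C_1r/\sqrt\varepsilon$, where $C_1$ does not depend on $f$, $r$ or $\varepsilon$.

*Step 4: choosing $\varepsilon$.* Using $\xi_1$ as a test vector for $4\varepsilon$ gives
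$$\Lambda(4\varepsilon)\ge\Lambda(\varepsilon)-3\delta-3C_1r\sqrt\varepsilon\ge\Lambda(\varepsilon)-C_2r\sqrt\varepsilon,$$
where $C_2=3C_1+1$. Apply this to $\varepsilon/4,\varepsilon/16,\dots$ and sum. Since $\Lambda$ tends to $1$ at $0$, we obtain
$$\Lambda(\varepsilon)\ge1-C_2r\sqrt\varepsilon.$$
Now take $\varepsilon=(4C_2r)^{-2}$. By (7), $\langle\xi_1*f,\xi_1\rangle\ge1/2$, and the support of $\xi_1$ has diameter at most $4C_1C_2r^2$.

For general $f\ge0$, apply this to $f'(g)=f(g)+f(g^{-1})$. We have $\|f'\|_*\ge\|f\|_*$ and $\langle\xi_1*f',\xi_1\rangle=2\langle\xi_1*f,\xi_1\rangle$. Hence $\|\xi_1*f\|_2\ge\|f\|_*/4$. ∎

### 3.3. Operator Norms and Amenable Subgroups

**Theorem 3.4.** *Let $G$ have the $n$-centroid property and polynomial localization. Then there is a polynomial $P$ such that*
$$\|f\|_*\le P(r)\,\|f\|_{2n/(2n-1)}$$
*for every $f$ supported in $B_r$. In particular, this holds for the groups of Theorem B.*

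*Proof.* Replacing $f$ by $|f|$ does not decrease $\|f\|_*$, so we may assume $f\ge0$. Take $\xi$ as in Definition 3.1 and apply Theorem 2.2 with radius $\lceil Q(r)\rceil+r$.

In case (1) of Theorem B, the hypotheses hold by Propositions 1.8 and 3.2. In case (2), they hold by Example 1.7, Lemma 1.6 and Propositions 1.8 and 3.3. ∎

**Corollary 3.5.** *Let $G$ and $P$ be as in Theorem 3.4.*

1. *For every nonempty symmetric $S\subset B_r$, the simple random walk with steps in $S$ has spectral radius at most $P(r)\,|S|^{-1/(2n)}$.*
2. *Every amenable subgroup $A$ satisfies $|A\cap B_r|\le P(r)^{2n}$.*
3. *Every finitely generated amenable subgroup is virtually nilpotent.*

*Proof.* For (1), apply Theorem 3.4 to $1_S/|S|$. If $A$ is amenable and $S=A\cap B_r$, then the spectral radius is $1$ by Kesten's theorem [K], which gives (2). If $A$ is also finitely generated, then its own ball of radius $r$ lies in $A\cap B_{Cr}$ for some $C$. So $A$ has polynomial growth, and (3) follows from Gromov's theorem [G]. ∎

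Polycyclic subgroups of semihyperbolic groups are virtually abelian [BH, III.Γ.4], and biautomatic groups are semihyperbolic. We therefore have the following.

**Corollary 3.6.** *Let $G$ be an automatic or semihyperbolic group whose rational cohomological dimension and Assouad–Nagata dimension are finite. Then every finitely generated amenable subgroup of $G$ is virtually nilpotent. If $G$ is biautomatic or semihyperbolic, then every such subgroup is virtually abelian.*
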